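\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\Br}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{(\!(#1,#2)\!)}

\title{On the Self-Propulsion of a Deformable Body in a Viscous Liquid\\ at Arbitrary Reynolds Number}
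\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deformable body, free to translate and rotate, is immersed in a Navier--Stokes liquid that fills the rest of $\R^3$ and adheres to its surface. Its only means of propulsion is a time-periodic change of shape, or stroke. Net motion has so far been proved for strokes of small amplitude, with rotation suppressed. We show that for every smooth body, every smooth positive density and every rigid displacement $G$, there is a volume-preserving stroke that moves the body, from rest, exactly by $G$ in each period, \emph{for all values of the viscosity at once}. Such strokes exist uniformly close to any given smooth stroke, however large. The flow is global, classical and irrotational, and it is unique among classical solutions of finite energy. The main step is an exact controllability theorem on the space of all volume-preserving configurations of the body. We then prove that self-propulsion persists under perturbation. For all viscosities outside a discrete set, there is an open set of strokes that produce time-periodic weak solutions with displacement close to $G$.
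\end{abstract}

\section*{Introduction}

The rigorous theory of self-propulsion in a Navier--Stokes liquid started with steady motions of a rigid body driven by a boundary velocity \cite{Ga99}; see \cite{NRS} for recent work. For bodies that change their shape, well-posedness of the initial-boundary value problem is studied in \cite{Court,NTT,SSTT}. These results do not say whether the body goes anywhere.

That question was taken up by Galdi \cite{Ga20}. He modeled a fish as a rigid body with time-periodic boundary data of small size $\delta$. For data with zero average, he identified a thrust whose non-vanishing gives a net speed of order $\delta^2$. Galdi, Muha and Rado\v sevi\'c \cite{GMR} obtained the corresponding result for a body that really deforms. In both papers the amplitude is small and an external torque prevents rotation. Finite strokes are well understood in the two limiting models, namely Stokes flow \cite{SW,LM} and potential flow of an ideal fluid \cite{Sa,CM}. For the Navier--Stokes equations we know of no proof that a periodic stroke can propel a body when the Reynolds number based on the swimming speed is large. The aim of this paper is to give one, for an arbitrary body.

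Let $B\subset\R^3$ be the reference configuration of the body, $\Sigma$ its boundary and $\varrho$ its density. The liquid has density $1$ and viscosity $\nu$. A \emph{stroke} is a $T$-periodic family of volume-preserving embeddings $S(t):\overline B\to\R^3$. The actual configuration is $X(t)=g(t)\circ S(t)$, where the rigid motion $g(t)\in SE(3)$ is unknown. The liquid occupies $\Omega(t):=\R^3\setminus X(t,\overline B)$, and the equations are
\begin{equation}\label{P}
\begin{aligned}
&\partial_tu+u\cdot\nabla u=\nu\Delta u-\nabla p,\qquad \Div u=0&&\text{in }\Omega(t),\\
&u(t,X(t,y))=\partial_tX(t,y)\ \text{ for }y\in\Sigma,&& u\to0\ \text{ as }|x|\to\infty,\\
&\frac{d}{dt}\int_B\varrho\,\partial_tX\cdot k(X)\,dy=\int_{\partial\Omega(t)}k\cdot\big(2\nu\,\mathbb D(u)-p\,\mathbb I\big)n&&\text{for all }k\in\cR .
\end{aligned}
\end{equation}
Here $\mathbb D(u)$ is the symmetric gradient, $n$ points into the liquid, and $\cR$ is the space of rigid fields $k(x)=\xi_k+\omega_k\times x$. The last line is the balance of linear and angular momentum, with no external force or torque. If $X(t+T)=G\circ X(t)$ for some $G\in SE(3)$, we call $G$ the \emph{displacement per period}. When $G$ has no fixed point, the distance of the body from its initial position grows linearly in time, so the body self-propels.

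Our results are the following.

\begin{itemize}
\item[(a)] Let $B$, $\varrho$, $T$ and $G$ be arbitrary. Uniformly close to any smooth stroke there is a stroke for which \eqref{P} has a global classical solution that starts from rest and has displacement per period exactly $G$. \emph{Neither the stroke nor the solution depends on $\nu$} (Theorem \ref{main}).
\item[(b)] This is the only classical finite-energy solution starting from rest. For large $\nu$, the displacement per period of every global solution in this class tends to $G$ (Theorem \ref{uniq}).
\item[(c)] Under a mild hypothesis, which can be met for all $B$, $\varrho$, $T$ and $G$, the following holds for all $\nu>0$ outside a discrete set. \emph{Every} stroke sufficiently near the one in (a) produces a time-periodic weak solution with displacement near $G$ (Theorem \ref{open}).
\end{itemize}
In particular, every body has open sets of self-propelling strokes at arbitrarily large Reynolds numbers.

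The starting point is classical. A harmonic gradient solves the Navier--Stokes equations for every $\nu$, and its viscous stress exerts no net force or torque on a closed surface \cite{JFW}. This is why a sphere with a suitable steady tangential slip moves at a speed independent of the Reynolds number; see, e.g., \cite{KC}. Felderhof and Jones \cite{FJ1,FJ2} found a similar independence for irrotational strokes, in a formal expansion to second order in the amplitude. In \cite[Section 9]{Ga20}, on the other hand, irrotational flows furnish examples in which propulsion \emph{fails}.

The obstacle to using such flows at finite amplitude is the no-slip condition. The normal velocity of the surface determines the potential flow, and the flow then dictates how the skin of the body must move tangentially. After one cycle of shapes the skin has been displaced by a diffeomorphism of $\Sigma$. To obtain a stroke, this diffeomorphism must be \emph{exactly} the identity while the rigid displacement is not. These are infinitely many conditions, and it is not enough to satisfy them approximately. Any mismatch creates vorticity, over which we have no long-time control when $\nu$ is small.

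We solve this closing problem by proving that irrotational motions without slip connect any two isotopic smooth configurations of the body exactly (Theorem \ref{connect}). First, we write these motions as a control system on a Sobolev space, with no loss of derivatives. To do so we use an impulse density \cite{Os} supported in the body as the control, and we work in Lagrangian variables as in \cite{EM}. Next, we compute the slip produced by the bracket of two controls. The terms of highest order cancel, and what remains is an underdetermined elliptic operator on $\Sigma$. Finally, we show that the remaining finite-dimensional cokernel is trivial by letting two point sources approach $\Sigma$.

The passage from brackets to exact controllability is in the spirit of the strong Chow--Rashevskii condition of Arguill\`ere \cite{Ar}; see also \cite{AC}. Control by potential flows goes back to Coron \cite{Co}, and Glass and Horsin \cite{GH} used it to steer fluid surfaces approximately. The idea of superimposing small deformations on a given large one is taken from \cite{CM,LM}.

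For (c) we use again the fact that the basic flow does not depend on $\nu$. The linearized periodic problem is then an analytic Fredholm family in $\nu$, which is invertible for large $\nu$. A degree argument in the energy class takes care of the nonlinear terms.

The paper is organized as follows. Section 1 contains the notation and the reduction to a kinematic problem. The control system is set up in Section 2, and its brackets are studied in Section 3. Statements (a) and (b) are proved in Sections 4 and 5. Section 6 treats the linearized problem, and Section 7 proves (c). Section 8 contains an explicit example and some comments.

\section{Preliminary Results}

Throughout, $B$ is a bounded $C^\infty$ domain with connected boundary $\Sigma$, of any genus. We set $\Omega:=\R^3\setminus\overline B$ and assume that $\varrho\in C^\infty(\overline B)$ is positive. We fix an integer $s\ge5$, as large as we like, and put
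\begin{gather*}
E:=H^s(B;\R^3)\subset C^3(\overline B;\R^3),\qquad E_\sigma:=\{v\in E:\Div v=0\},\\
\cM:=\{X\in E:\ X\text{ is an embedding of }\overline B,\ \det\nabla X=1\}.
\end{gather*}
With $\TT:=\R/T\mathbb Z$, a stroke is an element of $C^2(\TT;E)$ with values in $\cM$. We write $\|\cdot\|_q$ for the $L^q$ norm, $\dot H^1:=\{u\in L^6(\R^3):\nabla u\in L^2\}$, and $[a,b]:=a\cdot\nabla b-b\cdot\nabla a$. Moreover, $\Gamma(x):=1/(4\pi|x|)$ and $\Gamma_y:=\Gamma(\cdot-y)$. An \emph{exterior potential} is a function that is harmonic outside the body and vanishes at infinity. Traces of its derivatives are taken from the side of the liquid.

We shall use three groups of standard facts.

\smallskip
(F1) If $\varphi$ is the exterior potential with trace $h$ on $\Sigma$, let $Nh:=-\partial_n\varphi$. Then $N$ is a symmetric, invertible, classical pseudodifferential operator of order $1$ on $\Sigma$, with principal symbol $|\eta|$. The trace on $\Sigma$ of the single layer potential of a distribution is given by an elliptic pseudodifferential operator of order $-1$. See \cite[Chapter 7, \S11]{Ta}.

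(F2) Let $P$ be the Helmholtz projection of $L^2(\R^3)$ onto solenoidal fields. Let $\mathcal Y$ be the space of fields whose restrictions to $B$ and to $\Omega$ belong to $H^{s-1}$. Then $P$ is bounded on $\mathcal Y$. This is the regularity theorem for the transmission problem \cite[Theorem 4.20]{Mc}.

(F3) The map $\Div:E\to H^{s-1}(B)$ is onto. A field in $H^{s-1/2}(\Sigma)$ with zero flux is the trace of an element of $E_\sigma$. Solenoidal fields in $H^{s-1}(B)$ have a bounded linear solenoidal extension to $H^{s-1}(\R^3)$, with support in a fixed ball. Finally, a cut-off followed by Bogovskii's correction gives a bounded linear truncation $\cT_R$ of solenoidal fields $u\in\dot H^1$. The field $\cT_Ru$ is solenoidal, equals $u$ for $|x|\le R$, vanishes for $|x|\ge2R$, and depends only on the values of $u$ for $|x|\le 2R$. As $R\to\infty$ it tends to $u$ in $\dot H^1$, and also in $L^2$ if $u\in L^2$. See \cite[Chapters III, IV]{Gab}.

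\smallskip
For $k\in\cR$ set $A_k:=\frac12\xi_k\times x-\frac12|x|^2\omega_k$, so that $\curl A_k=k$. Given an embedding $X\in E$ and $V\in E$, define the \emph{impulse} $J(X)V\in\cR^*$ by
\begin{equation}\label{J}
\langle J(X)V,k\rangle:=\int_B\varrho\,V\cdot k(X)\,dy+\int_{X(\Sigma)}n\cdot\big((V\circ X^{-1})\times A_k\big).
\end{equation}
Once pulled back to $\Sigma$, the last integrand is a polynomial in $X$ and $\nabla X$. Hence $J$ depends smoothly on $X$. If $V\circ X^{-1}=\nabla\varphi$ on $X(\Sigma)$, Stokes' theorem gives
\begin{equation}\label{J2}
\int_{X(\Sigma)}n\cdot(\nabla\varphi\times A_k)=-\int_{X(\Sigma)}\varphi\,k\cdot n ,
\end{equation}
and \eqref{J} is then Kelvin's impulse of the body and the liquid.

\begin{lemma}\label{red}
Let $X\in C^\infty(I;E)$ be a family of embeddings, $I$ an interval. Let $\varphi(t,\cdot)$ be an exterior potential in $\Omega(t)$, with $\varphi$ and $\nabla\varphi$ of class $C^2$ in $(t,x)$ up to the boundary. Suppose that $\partial_tX=\nabla\varphi\circ X$ on $\Sigma$ and $J(X)\partial_tX=0$. Then $X$, together with
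\[
u=\nabla\varphi,\qquad p=-\partial_t\varphi-\tfrac12|\nabla\varphi|^2,
\]
solves \eqref{P} for every $\nu\ge0$.
\end{lemma}

\begin{proof}
Only the last equation in \eqref{P} needs a proof. Since $\nabla k$ is skew, the fields
\[
(\nabla^2\varphi)k\qquad\text{and}\qquad(k\cdot\nabla\varphi)\nabla\varphi-\tfrac12|\nabla\varphi|^2k
\]
are solenoidal in $\Omega(t)$. Their fluxes through $\{|x|=r\}$ are $O(1/r)$. For the first field we use here that the monopole part of $\varphi$ contributes nothing when $k=\omega\times x$. Thus both fluxes through $\partial\Omega(t)$ vanish, and
\[
\int_{\partial\Omega(t)}k\cdot(2\nu\mathbb D(u)-p\mathbb I)n=\int_{\partial\Omega(t)}\big(\partial_t\varphi\,k\cdot n+(k\cdot\nabla\varphi)\partial_n\varphi\big)=\frac d{dt}\int_{\partial\Omega(t)}\varphi\,k\cdot n .
\]
The last step is the transport formula for the flux of $\varphi k$ through a closed surface with normal velocity $\partial_n\varphi$. The claim now follows from \eqref{J} and \eqref{J2}.
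\end{proof}

\section{Irrotational Motions as a Control System}

Let $W:=\{w\in E:w|_\Sigma=0\}$. Given an embedding $X\in E$ and $w\in W$, denote by $w^X\in H^1(\R^3)$ the field $w\circ X^{-1}$ extended by zero. Then
\[
Pw^X=w^X+\nabla\varphi_w^X,\qquad \varphi_w^X:=\Gamma*\Div w^X .
\]
This field is solenoidal in $\R^3$ and has no jump across $X(\Sigma)$. Outside the body it is the gradient of the exterior potential
\begin{equation}\label{dip}
\varphi^X_w(x)=\int_Bw(y)\cdot(\nabla\Gamma)(x-X(y))\det\nabla X(y)\,dy=O(|x|^{-2}).
\end{equation}
We set $\Lambda(X)w:=(Pw^X)\circ X$ on $B$. For $X=\id$ we write $\varphi_w$, $Pw$ and $J$ in place of $\varphi^X_w$, $\Lambda(X)w$ and $J(X)$. The derivative at $\id$ in the direction $v$ is denoted by $D\Lambda[v]$, and similarly for other maps.

\begin{lemma}\label{smooth}
The map $X\mapsto\Lambda(X)$ is $C^\infty$ from a neighborhood of $\id$ in $E$ into $\mathcal L(W,E)$. For $v\in E$ and $w\in W$,
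\begin{equation}\label{DL}
D\Lambda[v]w=v\cdot\nabla\nabla\varphi_w+\nabla\dot\varphi\qquad\text{on }\Sigma,
\end{equation}
where $\dot\varphi$ is an exterior potential whose gradient is of class $H^{s-1}$ up to $\Sigma$.
\end{lemma}

\begin{proof}
Fix a bounded linear operator $\operatorname{Ext}:E\to H^s(\R^3)$ that extends fields with support in a fixed ball. For $X$ near $\id$, the map $\tilde X:=\id+\operatorname{Ext}(X-\id)$ is a diffeomorphism of $\R^3$. Put $\mathbb F:=\nabla\tilde X$ and $Z:=\nabla\varphi^X_w\circ\tilde X\in H^1(\R^3)$. Changing variables in the weak form of $\Delta\partial_i\varphi^X_w=-\partial_i\Div w^X$, we find
\[
\Div(\mathbb A\nabla Z_i+f_i)=0,\qquad\mathbb A:=(\det\mathbb F)\,\mathbb F^{-1}\mathbb F^{-\top},\quad f_i:=1_B(\det\mathbb F)\tr(\nabla w\,\mathbb F^{-1})\,\mathbb F^{-1}e_i .
\]
Equivalently,
\[
\nabla Z_i+(I-P)\big((\mathbb A-\mathbb I)\nabla Z_i\big)=-(I-P)f_i .
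\]
Since $H^{s-1}$ is an algebra, multiplication by $\mathbb A-\mathbb I$ is an operator of small norm both on $L^2$ and on $\mathcal Y$. This operator and the map $W\ni w\mapsto f_i\in\mathcal Y$ depend smoothly on $X$. By (F2) and a Neumann series, the map $w\mapsto\nabla Z_i$ belongs to $\mathcal L(W,\mathcal Y)$ and depends smoothly on $X$. As $\|Z\|_6\le c\|\nabla Z\|_2$ and $\Lambda(X)w=w+Z|_B$, the first assertion follows.

On $\Sigma$ we have $\Lambda(X)w=Z$, and this trace may be computed from $\Omega$. Take $X=\id+\eps v$, and let $\dot\varphi$ be the derivative of \eqref{dip} at $\eps=0$. It is an exterior potential, and $DZ[v]=(\operatorname{Ext}v)\cdot\nabla\nabla\varphi_w+\nabla\dot\varphi$ in $\Omega$. The first two terms of this identity are of class $H^{s-1}$ up to $\Sigma$, hence so is the third.
\end{proof}

\begin{lemma}\label{onto}
There is a linear map $\mathsf R:\cR^*\to C_0^\infty(B;\R^3)$ with $JP\mathsf R=I$.
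\end{lemma}

\begin{proof}
By \eqref{J2} and the identity $\int_B\nabla\varphi_w\cdot k=\int_\Sigma\varphi_w\,k\cdot n$, we have
\begin{equation}\label{JP}
\langle JPw,k\rangle=\int_Bw\cdot(k+z_k),\qquad z_k:=P\big((\varrho-1)1_Bk\big).
\end{equation}
Suppose that this vanishes for all $w\in C_0^\infty(B;\R^3)$, so that $z_k=-k$ in $B$. The field $z_k-(\varrho-1)1_Bk$ is a gradient. It equals $\varrho z_k$ in $B$ and $z_k$ in $\Omega$. Since it is orthogonal to $z_k$, we get $z_k=0$, and so $k=0$. Thus $JP$ maps $C_0^\infty(B;\R^3)$ onto $\cR^*$.
\end{proof}

For $X$ near $\id$ we can therefore define the smooth family of operators
\begin{equation}\label{F}
F(X):=\Lambda(X)\Big(I-\mathsf R\big(J(X)\Lambda(X)\mathsf R\big)^{-1}J(X)\Lambda(X)\Big)\in\mathcal L(W,E).
\end{equation}
It satisfies $J(X)F(X)=0$. Put
\[
W_0:=\{w\in W:JPw=0\},\qquad W_c:=W_0\cap C_0^\infty(B;\R^3).
\]
For $w\in W_0$ we have $F(\id)w=Pw$.

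\begin{definition}
A path $X\in C^\infty(I;E)$ with values in $\cM$ is \emph{admissible} if $\partial_tX=\Lambda(X)w$ for some $w\in C^\infty(I;W)$, and $X$ and $\varphi^X_w$ satisfy the hypotheses of Lemma \ref{red}.
\end{definition}

For $c\in C^\infty(I;W)$, the solution of the ordinary differential equation
\begin{equation}\label{ode}
\partial_tX=F(X)c(t),\qquad X(0)=\id,
\end{equation}
is admissible as long as it stays near $\id$. Indeed, its Eulerian velocity is solenoidal, so $\det\nabla X=1$. The potential has the required regularity because $Z$ and $\tilde X$ are smooth in $t$ with values in $H^s_{\rm loc}(\overline\Omega)\subset C^3(\overline\Omega)$.

Admissibility is preserved by fixed rigid motions, by smooth changes of time (including reversal), and by concatenation of paths that are constant near their ends. It is also preserved if $B$ is replaced, as reference configuration, by $Y(B)$ with $Y\in\cM\cap C^\infty(\overline B)$.

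\section{On the Range of the Brackets}

For $w_1,w_2\in W_0$, write $u_i:=Pw_i$ and $\varphi_i:=\varphi_{w_i}$, and define
\[
\Br(w_1,w_2):=DF[u_1]w_2-DF[u_2]w_1\in E .
\]
Differentiating the identity $\tr\big(\nabla(F(X)w_2)(\nabla X)^{-1}\big)=0$ gives $\Div DF[u_1]w_2=\tr(\nabla u_2\nabla u_1)$. This is symmetric in the two indices, so $\Br(w_1,w_2)\in E_\sigma$. The goal of this section is to show that finitely many brackets, together with $PW_0$, fill $E_\sigma$.

For a vector field $a$ on $\Sigma$, define its \emph{slip} to be the tangential field
\[
\sigma a:=a_{\tan}+\nabla_\Sigma N^{-1}(a\cdot n).
\]
Thus $\sigma a=a-\nabla\varphi$, where $\varphi$ is the exterior potential with $\partial_n\varphi=a\cdot n$. In particular, $\sigma$ annihilates the gradients of exterior potentials.

\begin{lemma}\label{formulas}
{\rm(i)} If $v\in E_\sigma$ and $\sigma v=0$, then $v=Pw$ for some $w\in W$.

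{\rm(ii)} If $w_1,w_2\in W_0$, then $\sigma\Br(w_1,w_2)=\sigma[\nabla\varphi_1,\nabla\varphi_2]$.

{\rm(iii)} If $w_1,w_2\in W_c$ and $k\in\cR$, then
\begin{multline}\label{JB}
\langle J\Br(w_1,w_2),k\rangle=-2\int_B\varrho\,\omega_k\cdot(u_1\times u_2)\\
+\int_\Sigma\Big((A_k\times n)\cdot[\nabla\varphi_1,\nabla\varphi_2]+\partial_n\varphi_1\,k\cdot\nabla\varphi_2-\partial_n\varphi_2\,k\cdot\nabla\varphi_1\Big).
\end{multline}
\end{lemma}

\begin{proof}
(i) We have $v=\nabla\varphi$ on $\Sigma$, for an exterior potential $\varphi$ of class $H^{s+1}$ up to $\Sigma$. Extend $\varphi$ to an element of $H^{s+1}_{\rm loc}(\R^3)$, and let $w:=v-\nabla\varphi$ in $B$. Then $w\in W$, and $1_Bw+\nabla\varphi$ is solenoidal in $\R^3$. Hence $\varphi=\varphi_w$ and $v=Pw$.

(ii) By \eqref{F}, $DF[u_1]w_2-D\Lambda[u_1]w_2$ lies in the range of $P\mathsf R$, so it has no slip. The claim follows from \eqref{DL}.

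(iii) From $J(X)F(X)=0$ we get $J\,DF[u_1]w_2=-DJ[u_1]u_2$. The fields $u_i$ are now smooth in $\R^3$ and irrotational near $\Sigma$. We differentiate $\langle J(X)(u_2\circ X),k\rangle$ in the direction $u_1$ and subtract $\langle J(u_1\cdot\nabla u_2),k\rangle$. Since $\Div(u_2\times A_k)=-u_2\cdot k$ near $\Sigma$, this gives
\[
\langle DJ[u_1]u_2,k\rangle=\int_B\varrho\,u_2\cdot(\omega_k\times u_1)-\int_\Sigma\Big((u_1\cdot n)(u_2\cdot k)+(A_k\times n)\cdot(u_1\cdot\nabla u_2)\Big).
\]
Antisymmetrizing in the two indices, we obtain \eqref{JB}.
\end{proof}

For $w_1\in W_c$ and $h\in H^{s+1/2}(\Sigma)$, put
\[
\mathsf T_{w_1}h:=\sigma[\nabla\varphi_1,\nabla\varphi],
\]
where $\varphi$ is the exterior potential with trace $h$. This expression involves two derivatives of $h$, but one of them cancels.

\begin{lemma}\label{ell}
$\mathsf T_{w_1}$ is a classical pseudodifferential operator of order $1$. There are $w^1,\dots,w^L\in W_c$ such that the operator $\mathsf T(h_1,\dots,h_L):=\sum_j\mathsf T_{w^j}h_j$ has surjective principal symbol.
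\end{lemma}

\begin{proof}
Let $\mathbb H:=\nabla^2\varphi_1$ and $\psi:=\nabla\varphi_1\cdot\nabla\varphi$. Then $[\nabla\varphi_1,\nabla\varphi]=\nabla\psi-2\mathbb H\nabla\varphi$. Without changing the slip, we may subtract from $\psi$ the exterior potential that has the same trace. This replaces $\nabla\psi$ on $\Sigma$ by $(\partial_n\psi+N\psi)n$. Each $\partial_i\varphi$ is an exterior potential, so $\partial_n\partial_i\varphi=-N\partial_i\varphi$. With $a_i:=\partial_i\varphi_1$ we obtain
\[
\mathsf T_{w_1}h=\sigma\Big(-2\mathbb H\nabla\varphi+\Big(n\cdot\mathbb H\nabla\varphi+\sum_i(Na_i-a_iN)\partial_i\varphi\Big)n\Big),\qquad\nabla\varphi=\nabla_\Sigma h-(Nh)n .
\]
The commutators and $\sigma$ have order $0$. Hence $\mathsf T_{w_1}$ has order $1$.

Let $\eta$ be a unit tangent vector at $x_0\in\Sigma$, and set $\eta^\perp:=n\times\eta$ and $\zeta:=\mathrm i\eta-n$. Dot products below are bilinear. At $(x_0,\eta)$, the principal symbols of $h\mapsto\nabla\varphi$, of $Na_i-a_iN$ and of $\sigma$ are, respectively,
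\[
\zeta,\qquad-\mathrm i\eta\cdot\nabla a_i,\qquad a\mapsto a_{\tan}+\mathrm i(a\cdot n)\eta .
\]
So the argument of $\sigma$ above has symbol $-2\mathbb H\zeta-(\zeta\cdot\mathbb H\zeta)n$, and $\mathsf T_{w_1}$ has symbol
\begin{equation}\label{symb}
\mathrm i(\zeta\cdot\mathbb H\zeta)\,\eta-2(\eta^\perp\cdot\mathbb H\zeta)\,\eta^\perp .
\end{equation}
For $\mathbb H=\eta\otimes\eta-n\otimes n$ this equals $-2\mathrm i\eta$. For $\mathbb H=\eta\otimes\eta^\perp+\eta^\perp\otimes\eta$ it equals $-2\mathrm i\eta^\perp$. Since \eqref{symb} is linear in $\mathbb H$ and $\Sigma$ is compact, it remains to show that the Hessians $\nabla^2\varphi_w(x_0)$, $w\in W_c$, span the trace-free symmetric matrices.

If they do not, there is a trace-free symmetric $\mathbb Z\ne0$ such that $\mathbb Z:\nabla^2\varphi_w(x_0)=0$ for all $w\in W_c$. As a functional of $w\in C_0^\infty(B;\R^3)$, this quantity is then of the form \eqref{JP} for some $k$. It therefore has a density in $L^2(B)$. By \eqref{dip}, that density is $\nabla(\mathbb Z:\nabla^2\Gamma)(x_0-y)$. This function of $x_0-y$ is nonzero, analytic away from the origin, and homogeneous of degree $-4$. It is not square integrable on any cone with vertex $x_0$, a contradiction.
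\end{proof}

The next lemma will be used to remove the cokernel.

\begin{lemma}\label{sources}
Let $m\in C^\infty(\Sigma;\R^3)$ and $\xi\in\R^3$, and set
\[
b(\varphi_1,\varphi_2):=\int_\Sigma\Big(m\cdot[\nabla\varphi_1,\nabla\varphi_2]+\partial_n\varphi_1\,\xi\cdot\nabla\varphi_2-\partial_n\varphi_2\,\xi\cdot\nabla\varphi_1\Big).
\]
If $b(\Gamma_y,\Gamma_z)$ is bounded for $y,z\in B$, then $m=(c_0-\xi\cdot x)n$ for some constant $c_0$.
\end{lemma}

\begin{proof}
We first compute two integrals over the plane $\{x_3=0\}$. Let $y,z$ lie below the plane, and let $y^*$ be the mirror image of $y$. On the plane, $-2\partial_3\Gamma_y$ is the Poisson kernel of the upper half-space with pole $y^*$. Together with Plancherel's theorem, this gives
\[
\int\nabla\Gamma_y\cdot\nabla\Gamma_z=2\int\partial_3\Gamma_y\,\partial_3\Gamma_z=\frac{|y_3+z_3|}{4\pi|y^*-z|^3}.
\]
Note also that $[\nabla\Gamma_y,\nabla\Gamma_z]=(\nabla_y-\nabla_z)(\nabla\Gamma_y\cdot\nabla\Gamma_z)$. Take $y_3=z_3=-1$, and put $d:=y-z$ and $r:=(|d|^2+4)^{1/2}$. We obtain
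\begin{equation}\label{plane}
\int[\nabla\Gamma_y,\nabla\Gamma_z]=-\frac{3d}{\pi r^5},\qquad\int\big(\partial_3\Gamma_y\nabla\Gamma_z-\partial_3\Gamma_z\nabla\Gamma_y\big)=\frac d{4\pi r^3}.
\end{equation}

Now place the origin at a point of $\Sigma$, with $n(0)=e_3$, and consider $b(\Gamma_{\eps y},\Gamma_{\eps z})$ for small $\eps>0$. The term containing $m$ is $O((|x|+\eps)^{-5})$ on $\Sigma$, and the other two are $O((|x|+\eps)^{-4})$. After rescaling, dominated convergence gives
\[
\eps^3\,b(\Gamma_{\eps y},\Gamma_{\eps z})\to-\frac{3\,m(0)\cdot d}{\pi r^5}.
\]
The limit must vanish for every tangent vector $d$. Hence $m=\beta n$ with $\beta$ smooth.

Since $[\nabla\varphi_1,\nabla\varphi_2]=\curl(\nabla\varphi_2\times\nabla\varphi_1)$ for harmonic $\varphi_1,\varphi_2$, an integration by parts on $\Sigma$ now yields
\[
b(\varphi_1,\varphi_2)=\int_\Sigma(\xi+\nabla_\Sigma\beta)\cdot\big(\partial_n\varphi_1\nabla\varphi_2-\partial_n\varphi_2\nabla\varphi_1\big).
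\]
By the second formula in \eqref{plane}, $\eps^2b(\Gamma_{\eps y},\Gamma_{\eps z})\to(\xi+\nabla_\Sigma\beta(0))\cdot d/(4\pi r^3)$. Thus $\nabla_\Sigma(\beta+\xi\cdot x)=0$ on the connected surface $\Sigma$.
\end{proof}

\begin{lemma}\label{key}
There are $w^1,\dots,w^K\in W_c$ such that the bounded linear map
\[
\mathsf L:W_0^{K+1}\to E_\sigma,\qquad\mathsf L(w_0,\dots,w_K):=Pw_0+\sum_{j=1}^K\Br(w^j,w_j),
\]
is onto.
\end{lemma}

\begin{proof}
Let $\mathcal Z:=H^{s-1/2}(\Sigma;T\Sigma)\times\cR^*$, and define $\Theta:E_\sigma\to\mathcal Z$ by $\Theta v:=(\sigma v,Jv)$. By Lemma \ref{formulas}(i), $\ker\Theta=PW_0$. So it suffices to find $w^j$ such that $\sum_j\Theta\Br(w^j,W_0)=\mathcal Z$.

\emph{Step 1: finite codimension.} If $h\in H^{s+1/2}(\Sigma)$ and $\int_\Sigma Nh=0$, then $h=\varphi_w|_\Sigma$ for some $w\in W$, by (F3) and the proof of Lemma \ref{formulas}(i). Hence the traces $\varphi_w|_\Sigma$, $w\in W_0$, form a subspace of finite codimension in $H^{s+1/2}(\Sigma)$. With $\mathsf T$ as in Lemma \ref{ell}, the operator $\mathsf T\mathsf T^*$ is elliptic. Therefore $\mathsf T:(H^{s+1/2})^L\to H^{s-1/2}$ has range of finite codimension. By Lemma \ref{formulas}(ii), the space $\sum_{j\le L}\Theta\Br(w^j,W_0)$ has finite codimension in $\mathcal Z$. Being also the range of a bounded operator, it is closed.

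It is thus enough to prove that the elements $\Theta\Br(w_1,w_2)$, with $w_1,w_2\in W_c$, span a dense subspace of $\mathcal Z$. Finitely many of them will then span a complement. Let $(\mu,k)$ annihilate all these elements, where $\mu$ is a tangential distribution and $k\in\cR$. We must show that $(\mu,k)=0$.

For $w_1,w_2\in C_0^\infty(B;\R^3)$, let $q(w_1,w_2)$ be the sum of $\langle\mu,\sigma[\nabla\varphi_1,\nabla\varphi_2]\rangle$ and the right-hand side of \eqref{JB}. The form $q$ vanishes on $W_c\times W_c$. The operator $\Pi:=\mathsf RJP$ has finite rank, and $w_i-\Pi w_i\in W_c$. Hence
\begin{equation}\label{rank}
q(w_1,w_2)=q(\Pi w_1,w_2)+q(w_1,\Pi w_2)-q(\Pi w_1,\Pi w_2).
\end{equation}

\emph{Step 2: $\omega_k=0$.} Choose a positive orthonormal basis with $\omega_k=|\omega_k|e_3$, and a nonzero $\chi\in C_0^\infty(B)$. Let $w_i:=\lambda^{-1}\curl(\chi\sin(\lambda x_3)e_i)$ for $i=1,2$. Then $\varphi_i=0$ and $u_i=w_i$. As $\lambda\to\infty$, $w_i\to0$ weakly in $L^2$, so the right-hand side of \eqref{rank} tends to $0$. The left-hand side tends to $-|\omega_k|\int_B\varrho\chi^2$. Thus $k$ is a constant vector $\xi$.

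\emph{Step 3: $\mu$ is smooth.} Fix $w_1\in W_c$. Let $w_2\in C_0^\infty(B;\R^3)$ and $h:=\varphi_2|_\Sigma$. By Step 2,
\[
q(w_1,w_2)=\langle\mathsf T_{w_1}^*\mu+f,h\rangle
\]
with $f\in C^\infty(\Sigma)$ independent of $w_2$. By \eqref{rank}, there is also $k'\in\cR$, independent of $w_2$, such that
\[
q(w_1,w_2)=\langle JPw_2,k'\rangle=\int_B\varrho\,k'\cdot Pw_2-\int_\Sigma h\,k'\cdot n .
\]
For solenoidal $w_2$ we have $h=0$ and $Pw_2=w_2$. It follows that $\varrho k'=\nabla\vartheta$ with $\vartheta\in C^\infty(\overline B)$. For general $w_2$, the volume integral then equals $-\int_\Sigma hN\vartheta$. So the distribution $\tau:=\mathsf T^*_{w_1}\mu+f+N\vartheta+k'\cdot n$ annihilates every such $h$. By \eqref{dip}, this means that the single layer potential of $\tau$ is constant in $B$. By (F1), $\tau$ is smooth. Taking $w_1=w^1,\dots,w^L$, we conclude that $\mathsf T\mathsf T^*\mu$ is smooth. Hence so is $\mu$.

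\emph{Step 4: conclusion.} We now have $q(w_1,w_2)=b(\varphi_1,\varphi_2)$, where $b$ is the form of Lemma \ref{sources} with
\[
m:=\sigma^*\mu+A_k\times n,\qquad\sigma^*\mu=\mu-(N^{-1}\Div_\Sigma\mu)\,n .
\]
Fix $y_0\in B$. Join $y\in B$ to $y_0$ by a curve in $B$ of length at most $c(B)$. Mollify the tangent measure of this curve with a radial kernel of small support. We obtain $w_y\in C_0^\infty(B;\R^3)$ with $\|w_y\|_1\le c(B)$ and $\varphi_{w_y}=\Gamma_y-\Gamma_{y_0}$ in $\Omega$. By \eqref{JP} and (F2), $\Pi w_y$ stays in a bounded subset of a finite-dimensional space.

For a fixed $\varphi$ that is smooth near $\Sigma$, the function $y\mapsto b(\varphi,\Gamma_y)$ is bounded in $B$. Indeed, it is a sum of derivatives of single layer potentials with smooth densities. Therefore \eqref{rank} shows that $b(\Gamma_y,\Gamma_z)$ is bounded on $B\times B$. By Lemma \ref{sources}, $m=\beta n$ with $\beta(x)=c_0-\xi\cdot x$. Finally, $\sigma\nabla\Gamma_y=0$, so \eqref{J2} and Green's formula give, for all $y\in B$,
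\[
0=\int_\Sigma(\beta n-A_k\times n)\cdot\nabla\Gamma_y=\int_\Sigma\big(\beta\,\partial_n\Gamma_y-\Gamma_y\,\partial_n\beta\big)=-\beta(y).
\]
Hence $\xi=0$ and $m=0$, and so $\mu=0$.
\end{proof}

\section{Self-Propulsion at Arbitrary Reynolds Number}

We first turn Lemma \ref{key} into a local controllability statement.

\begin{lemma}\label{local}
Let $Y\in\cM\cap C^\infty(\overline B)$ and $r>0$. Every $Y'\in\cM$ sufficiently close to $Y$ in $E$ is joined to $Y$ by an admissible path that is constant near its ends and stays within distance $r$ of $Y$.
\end{lemma}

\begin{proof}
Taking $Y(B)$ as reference configuration, we may assume $Y=\id$. Choose disjoint open intervals $I_0,\dots,I_K\subset(0,1)$. Choose $\beta_0\in C_0^\infty(I_0)$ with $\int\beta_0=1$, and $\alpha_j,\beta_j\in C_0^\infty(I_j)$ with $\int\alpha_j\dot\beta_j=1$ for $j\ge1$. Given $\mathbf w=(w_0,\dots,w_K)\in W_0^{K+1}$, solve \eqref{ode} on $[0,1]$ with
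\[
c(t)=\eps^2\beta_0(t)w_0+\eps\sum_{j=1}^K\big(\dot\alpha_j(t)w^j+\dot\beta_j(t)w_j\big).
\]
For $(\eps,\mathbf w)$ near $(0,0)$, the solution exists, stays within distance $r$ of $\id$, and depends smoothly on $(\eps,\mathbf w)$. Its expansion $X=\id+\eps X_1+\eps^2X_2+\cdots$ satisfies
\[
X_1=\sum_{j\ge1}(\alpha_jPw^j+\beta_jPw_j),\qquad\partial_tX_2=\beta_0Pw_0+\sum_{j\ge1}DF[X_1](\dot\alpha_jw^j+\dot\beta_jw_j).
\]
Hence $X_1(1)=0$ and $X_2(1)=\mathsf L\mathbf w$. Let $\pi$ be the orthogonal projection of $E$ onto $E_\sigma$. By Taylor's formula,
\[
\mathcal E(\eps,\mathbf w):=\eps^{-2}\pi(X(1)-\id)
\]
extends smoothly to $\eps=0$, with $\mathcal E(0,\cdot)=\mathsf L$. Moreover $\mathcal E(\eps,0)=0$, because for $\mathbf w=0$ the path moves along one vector field at a time and returns to $\id$.

Fix $\eps>0$ so small that $D_{\mathbf w}\mathcal E(\eps,0)$ is onto. By the submersion theorem in Hilbert spaces, the values of $\pi(X(1)-\id)$ cover a neighborhood of $0$ in $E_\sigma$. By (F3), the map $X\mapsto(\pi(X-\id),\det\nabla X)$ has an invertible derivative $(\pi,\Div)$ at $\id$. So $\pi$ is injective on $\cM$ near $\id$. We may assume that $r$ is small enough for this to apply. The endpoints $X(1)$ then cover a neighborhood of $\id$ in $\cM$.
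\end{proof}

\begin{theorem}\label{connect}
Let $Y:[0,T]\to\cM$ be continuous, with $Y(t)\in C^\infty(\overline B)$ for each $t$, and let $\eps>0$. There is an admissible path $X$ on $[0,T]$, constant near $0$ and $T$, such that
\[
X(0)=Y(0),\qquad X(T)=Y(T),\qquad\max_t\|X(t)-Y(t)\|_E<\eps .
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{local} at each $Y(\tau)$ with $r=\eps/3$. It gives a neighborhood $U_\tau$ of $Y(\tau)$ in $\cM$, contained in the ball of radius $\eps/3$. By compactness there are a partition $0=t_0<\dots<t_l=T$ and times $\tau_i$ with $Y([t_{i-1},t_i])\subset U_{\tau_i}$. During $[t_{i-1},t_i]$, go from $Y(t_{i-1})$ to $Y(\tau_i)$ by the reverse of a path given by the lemma. Then go from $Y(\tau_i)$ to $Y(t_i)$ by another such path.
\end{proof}

Our main result follows.

\begin{theorem}\label{main}
Let $G\in SE(3)$ and $\eps>0$, and let $S_*$ be any stroke of class $C^\infty$. Let $g\in C^\infty(\R;SE(3))$ satisfy $g(0)=\id$ and $g(t+T)=G\circ g(t)$. Then there are a stroke $S_0\in C^\infty(\TT;E)$, with
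\[
S_0(0)=S_*(0),\qquad\max_t\|S_0(t)-S_*(t)\|_E<\eps,
\]
and a pair $(u,p)$, such that $X=g\circ S_0$, $u$ and $p$ form a classical solution of \eqref{P} for all $t\in\R$ and \emph{every} $\nu\ge0$.

The displacement per period is $G$. The body and the liquid are at rest at the times $t\in T\mathbb Z$. The flow is irrotational, with $u=O(|x|^{-3})$ and $p=O(|x|^{-2})$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{connect} to $Y=g\circ S_*$. Since $X(T)=G\circ X(0)$ and $X$ is constant near $0$ and $T$, the rule $X(t+T)=G\circ X(t)$ extends $X$ to an admissible path on $\R$. Then $S_0:=g^{-1}\circ X$ is $T$-periodic, and $\|S_0-S_*\|_E=\|X-Y\|_E$ on $[0,T]$. The remaining assertions follow from Lemma \ref{red} and \eqref{dip}.
\end{proof}

\section{On the Uniqueness of the Motion}

From now on we use the frame that moves with $g$. For a solution of \eqref{P} with stroke $S$, extend $u$ into the body by $\partial_tX\circ X^{-1}$. If $Q(t)$ is the linear part of $g(t)$, put
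\[
v(t,y):=Q^\top u(t,g(t)y),\qquad k(t,y):=Q^\top\partial_t(g(t)y).
\]
Then $k(t)\in\cR$, the field $v$ is solenoidal in $\R^3$, and $v=\partial_tS\circ S^{-1}+k$ on $B_S(t):=S(t,B)$. Let $\rho=\rho_S$ equal $\varrho\circ S^{-1}$ on $B_S(t)$ and $1$ elsewhere.

Denote by $V_S(t)$ the space of solenoidal fields $z\in\dot H^1$ that coincide on $B_S(t)$ with some $k_z\in\cR$. We write $\omega_z$ for the angular velocity of $k_z$. For compactly supported $\psi\in V_S(t)$, \eqref{P} gives
\begin{equation}\label{body}
\int_{\R^3}\Big(\rho\,\psi\cdot\mathsf D_{v}v+\nu\nabla v:\nabla\psi\Big)=0,\qquad\mathsf D_v:=\partial_t+(v-k)\cdot\nabla+\omega_k\times{} .
\end{equation}
Replacing $(v,k)$ by $(v+z,k+k_z)$, with $z\in V_S(t)$, adds to $\mathsf D_v$ the operator
\[
\mathsf C_z:=(z-k_z)\cdot\nabla+\omega_z\times{} .
\]
Both $\mathsf D_v$ and $\mathsf C_z$ are formally skew with respect to $\rho\,dy\,dt$. This is because $v-k$ transports $\rho$, and $z-k_z$ vanishes in the body.

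Let $(v_0,k_0)$ correspond to the solution of Theorem \ref{main}. This pair is $T$-periodic, and $v_0$ is Lipschitz in $(t,y)$. By \eqref{dip}, $|v_0|+\langle y\rangle|\nabla v_0|\le c\langle y\rangle^{-3}$, where $\langle y\rangle:=1+|y|$. Consequently, for $z\in V_{S_0}(t)$,
\begin{equation}\label{Cz}
\|\mathsf C_zv_0\|_2+\|\mathsf C_zv_0\|_{6/5}\le c\,\|\langle y\rangle^{-2}z\|_2\le c\min\{\|z\|_2,\|\nabla z\|_2\}.
\end{equation}

A solution of \eqref{P} will be called \emph{classical with finite energy} if it has the following properties. The motion $g$ is $C^2$. The functions $u,\nabla u,\nabla^2u,\partial_tu,p,\nabla p$ are continuous up to the boundary. On bounded time intervals, $u\in L^\infty(L^2\cap L^\infty)$, $\nabla u\in L^2(L^2)$ and $p\in L^1(L^6)$.

\begin{theorem}\label{uniq}
Let $\nu>0$, and let $(g',u',p')$ be a classical solution with finite energy for $t\geq 0$, corresponding to the stroke $S_0$ of Theorem \ref{main}.

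{\rm(i)} If $g'(0)=\id$ and the system is at rest at $t=0$, this solution coincides with that of Theorem \ref{main}.

{\rm(ii)} There is $\nu_0=\nu_0(S_0,\varrho)$ such that, for $\nu>\nu_0$ and any initial data, $g'(jT)^{-1}g'((j+1)T)\to G$ as $j\to\infty$.
\end{theorem}

\begin{proof}
The difference $z:=v'-v_0$ belongs to $V_{S_0}(t)$, with $k_z=k'-k_0$. Moreover, $\mathsf D_{v'}v'-\mathsf D_{v_0}v_0=\mathsf D_{v'}z+\mathsf C_zv_0$. Test the difference of the two equations with $\chi_Rz$, where $\chi_R=\chi(|y|/R)$ is a radial cut-off. The rotational part of $k'$ is orthogonal to $\nabla\chi_R$. The pressure term is bounded by $\|p'-p\|_6\|\nabla\chi_R\|_3\|z\|_{L^2(|y|>R)}$, with both pressures written in their moving frames. All other terms containing $\nabla\chi_R$ are $O(1/R)$. Letting $R\to\infty$, we obtain
\[
\frac12\frac d{dt}\int\rho|z|^2+\nu\|\nabla z\|_2^2=-\int\rho\,z\cdot\mathsf C_zv_0 .
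\]
By \eqref{Cz}, the right-hand side is at most $c\|z\|_2^2$, and Gronwall's lemma gives (i). It is also at most $\nu_0\|\nabla z\|_2^2$ for some $\nu_0$. For $\nu>\nu_0$ we deduce $\int_0^\infty|k'-k_0|^2\,dt\le c\int_0^\infty\|\nabla z\|_2^2\,dt<\infty$, which implies (ii).
\end{proof}

\section{On the Linearized Time-Periodic Problem}

In this section and the next we make the following assumption on the solution of Theorem \ref{main}.

\begin{itemize}
\item[(H)] The field $k_0$ is independent of $t$. Moreover, $S_0$ is the restriction to $B$ of a $T$-periodic family of diffeomorphisms $\Phi_0(t)$ of $\R^3$, such that $\Phi_0-\id\in C^2(\TT;H^s(\R^3))$ is supported in a fixed ball.
\end{itemize}
Every $G\in SE(3)$ is the value at time $T$ of a uniform screw motion $g$, so the first condition can always be arranged. The second holds for small $\eps$ whenever it holds for $S_*$, as one sees by adding $\operatorname{Ext}(S_0-S_*)$. This covers $S_*\equiv\id$. Thus (H) can be met for all $B$, $\varrho$, $T$ and $G$.

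Let $S$ be a stroke for which $\|S-S_0\|:=\|S-S_0\|_{C^2(\TT;E)}$ is small. Put $\Phi:=\Phi_0+\operatorname{Ext}(S-S_0)$. The Piola transform $\Phi_*\alpha:=(\nabla\Phi\,\alpha/\det\nabla\Phi)\circ\Phi^{-1}$ preserves solenoidal fields. Let $a_S$ be the Piola transform of the extension, given by (F3), of the solenoidal field $(\nabla S)^{-1}\partial_tS$. Then $a_S=\partial_tS\circ S^{-1}$ on $B_S(t)$.

Let $V$ be the space of solenoidal fields $\alpha\in\dot H^1$ that coincide on $B$ with some $k_\alpha\in\cR$. For $k\in\cR$ set $\hat k:=\curl(\chi A_k)$, where $\chi$ is a fixed cut-off equal to $1$ on a ball containing $B$ and all the sets $B_S(t)$. Then
\[
M_S(t)\alpha:=\hat k_\alpha+\Phi(t)_*(\alpha-\hat k_\alpha)
\]
is an isomorphism of $V$ onto $V_S(t)$ that preserves the rigid part. Outside a fixed ball $\{|y|<R_0\}$ we have $\Phi=\id$, $a_S=0$ and $M_S\alpha=\alpha$. We set
\[
\cV:=L^2(\TT;V),\qquad\cD:=\{\beta\in C^1(\TT;V)\text{ with bounded support}\},\qquad|\gamma|_*:=\|\langle y\rangle^{-2}\gamma\|_{L^2(\TT\times\R^3)} .
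\]
By (F3), $\cD$ is dense in $\cV$. The following definition is the analogue of \cite[Definition 2.1]{Ga20} for a body that deforms and rotates.

\begin{definition}
A \emph{$T$-periodic weak solution} with stroke $S$ is a pair $v=a_S+M_S\alpha$, $k=k_\alpha$, with $\alpha\in\cV$, such that
\begin{equation}\label{weak}
\iint_{\TT\times\R^3}\big(-\rho_S\,v\cdot\mathsf D_v\psi+\nu\nabla v:\nabla\psi\big)=0\qquad\text{for all }\psi\in M_S\cD .
\end{equation}
Its displacement per period is $g(T)$, where $g$ is the rigid motion with $g(0)=\id$ and body-frame velocity $k$.
\end{definition}

Write $v_0=a_{S_0}+M_{S_0}\alpha_0$, and set $v_S:=a_S+M_S\alpha_0$, with rigid part $k_0$. We look for $\alpha=\alpha_0+\gamma$. With $z:=M_S\gamma$ and $\psi:=M_S\beta$, equation \eqref{weak} is the case $\lambda=1$ of
\begin{equation}\label{pert}
\cA_S(\gamma,\beta)+\nu\ip\gamma\beta_S+\cK_S(\gamma,\beta)=\lambda\big(f_S(\beta)+\mathcal N_S(\gamma,\beta)\big),\qquad\beta\in\cD,
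\end{equation}
where
\begin{gather*}
\cA_S(\gamma,\beta):=-\iint\rho_S\,z\cdot\mathsf D_{v_S}\psi,\qquad\ip\gamma\beta_S:=\iint\nabla z:\nabla\psi,\qquad\cK_S(\gamma,\beta):=\iint\rho_S\,\psi\cdot\mathsf C_zv_S,\\
\mathcal N_S(\gamma,\beta):=\iint\rho_S\,z\cdot\mathsf C_z\psi,\qquad f_S(\beta):=-\iint\big(\rho_S\,\psi\cdot\mathsf D_{v_S}v_S+\nu\nabla v_S:\nabla\psi\big).
\end{gather*}
After the change of variables $\Phi(t)$, each integrand is a polynomial in $\gamma$, $\beta$, their rigid parts and their first derivatives. For $|y|\ge R_0$ the coefficients do not depend on $S$. For $|y|<R_0$ they are bounded, and they are Lipschitz functions of $S$ in the supremum norm. The only time derivative of $\gamma$ or $\beta$ occurs in the term $-\rho_SM_S\gamma\cdot M_S\partial_t\beta$ of $\cA_S$. Since $f_{S_0}=0$ by \eqref{body}, and \eqref{Cz} also holds for $v_S$, we get
\begin{equation}\label{bounds}
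|f_S(\beta)|\le c(\nu)\,\|S-S_0\|\,\|\beta\|_\cV,\qquad|\cK_S(\gamma,\beta)|\le c\,|\gamma|_*\|\beta\|_\cV .
\end{equation}

Fix a sequence $\{e^i\}\subset V$ of fields with bounded support. We choose it so that, for each integer $R$, it contains a dense subset of the fields in $V$ supported in $\{|y|\le R\}$. Then \eqref{pert} holds for all $\beta\in\cD$ as soon as it holds for all $\beta=\theta(t)e^i$ with $\theta\in C^1(\TT)$. For $\gamma\in V$ put
\[
\ell^i_S(t)\gamma:=\int_{\R^3}\rho_S\,M_S(t)\gamma\cdot M_S(t)e^i .
\]

\begin{lemma}\label{comp}
Let $S_j\to S$ in $C^2(\TT;E)$, and let $\gamma_j$ be bounded in $\cV$. Suppose that, for each $i$, the functions $\ell^i_{S_j}\gamma_j$ with $j$ large are bounded in $W^{1,1}(\TT)$. Then a subsequence of $\gamma_j$ converges weakly in $\cV$ and strongly in the norm $|\cdot|_*$.
\end{lemma}

\begin{proof}
For each $t$, the functionals $\ell^i_S(t)$ separate the points of $V$. Indeed, suppose that they all vanish on $\gamma$, and let $z=M_S(t)\gamma$. Outside the body, $z$ is a harmonic gradient in $L^6$ with zero flux. Hence $z=O(|y|^{-3})$ and $z\in L^2$. Letting $R\to\infty$ in $\int\rho_S\,z\cdot\cT_Rz=0$ gives $z=0$.

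Next, for each $\kappa>0$ there is $l$ such that, for all $t\in\TT$ and $\gamma\in V$,
\begin{equation}\label{ehr}
\|\langle y\rangle^{-2}\gamma\|_2\le\kappa\|\nabla\gamma\|_2+l\sum_{i\le l}|\ell^i_S(t)\gamma| .
\end{equation}
Otherwise there would be pairs $(t_l,\gamma_l)$ violating \eqref{ehr}, with left-hand side equal to $1$. The embedding of $V$ into the weighted space is compact. So a subsequence would have a limit $(t,\gamma)$ with $\gamma\ne0$ and $\ell^i_S(t)\gamma=0$ for all $i$, which is impossible.

Along a diagonal subsequence, each $\ell^i_{S_j}\gamma_j$ converges in $L^2(\TT)$, and hence so does each $\ell^i_S\gamma_j$. Applying \eqref{ehr} to differences shows that this subsequence is Cauchy for $|\cdot|_*$.
\end{proof}

For the rest of this section $S=S_0$, and we drop the subscript. We give $\cV$ the scalar product $\ip\cdot\cdot$. Let $D(\mathsf A)$ be the set of $\gamma\in\cV$ such that $\cA(\gamma,\cdot)$ is bounded on $\cD$ in the norm of $\cV$. Define $\mathsf A$ and $\mathsf K$ by $\ip{\mathsf A\gamma}\beta=\cA(\gamma,\beta)$ and $\ip{\mathsf K\gamma}\beta=\cK(\gamma,\beta)$. Elements of $\cV$ need not have finite kinetic energy, so the next statement requires an argument.

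\begin{lemma}\label{skew}
The operator $\mathsf A$ is skew-adjoint.
\end{lemma}

\begin{proof}
Integration by parts shows that $\cD\subset D(\mathsf A)$ and
\begin{equation}\label{sk}
\cA(\gamma,\beta)=-\ip\gamma{\mathsf A\beta}\qquad\text{for }\gamma\in\cV,\ \beta\in\cD .
\end{equation}
Thus $-\mathsf A$ is the adjoint of the skew-symmetric operator $\mathsf A|_\cD$, and $-\mathsf A^*\subset\mathsf A$. It suffices to prove that $\ip{\mathsf A\gamma}\gamma=0$ for all $\gamma\in D(\mathsf A)$.

\emph{Step 1: reduction to $\gamma$ smooth in time.} Let $\cG:=\partial_t-k_0\cdot\nabla+\omega_{k_0}\times{}$. Since $v_0\in L^\infty(L^3)$, we can write
\[
\cA(\gamma,\beta)=-\iint\gamma\cdot\cG\beta-\int_\TT\mathfrak m(t;\gamma,\partial_t\beta)\,dt+\mathfrak r(\gamma,\beta).
\]
Here $\mathfrak r$ is bounded on $\cV\times\cV$, and $\mathfrak m(t;\gamma,\beta):=\int(\rho M\gamma\cdot M\beta-\gamma\cdot\beta)$ is a bounded form on $V$ that is $C^1$ in $t$.

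Let a subscript $\eps$ denote convolution in time with an even mollifier $\jmath_\eps$. By (H), this convolution commutes with $\cG$. So, up to forms that are bounded on $\cV\times\cV$ uniformly in $\eps$, the difference $\cA(\gamma_\eps,\beta)-\cA(\gamma,\beta_\eps)$ equals
\[
\iint\jmath_\eps'(t-\tau)\,\big[\mathfrak m(t;\gamma(\tau),\beta(t))-\mathfrak m(\tau;\gamma(\tau),\beta(t))\big]\,d\tau\,dt .
\]
This too is uniformly bounded, since $\int|t\jmath_\eps'(t)|\,dt\le c$. Hence $\gamma_\eps\in D(\mathsf A)$ and $\mathsf A\gamma_\eps$ is bounded in $\cV$. Now $\gamma_\eps\to\gamma$ strongly and, by \eqref{sk}, $\mathsf A\gamma_\eps\to\mathsf A\gamma$ weakly. We may therefore assume that $\gamma\in C^\infty(\TT;V)$.

\emph{Step 2: reduction to the whole space.} We now have $\cT_{2R_0}\gamma\in\cD$. By \eqref{sk}, subtracting this field from $\gamma$ does not change $\ip{\mathsf A\gamma}\gamma$. So we may assume that $\gamma=0$ for $|y|\le2R_0$. Let $\beta\in C_0^\infty(\TT\times\R^3)$ be solenoidal. Then $\beta-\cT_{R_0}\beta\in\cD$, and
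\begin{equation}\label{far}
\ip{\mathsf A\gamma}{\beta-\cT_{R_0}\beta}=\langle\cG\gamma,\beta\rangle-\iint\gamma\cdot(v_0\cdot\nabla\beta).
\end{equation}
Hence there is a solenoidal $\mathsf f\in L^2(\TT;\dot H^{-1})$ with $\langle\cG\gamma,\beta\rangle=\langle\mathsf f,\beta\rangle$ for all such $\beta$. Let $\beta\to\gamma$ in $L^2(\TT;\dot H^1)$. The last term of \eqref{far} tends to $0$, because $v_0\in L^\infty(L^3)$ is solenoidal. We get $\ip{\mathsf A\gamma}\gamma=\langle\mathsf f,\gamma\rangle$.

\emph{Step 3: localization in frequency.} The operator $\cG$ preserves solenoidal fields. So the tempered distribution $\cG\gamma-\mathsf f$ has zero divergence and zero curl, and is harmonic in $y$. Let $\Xi$ be a Fourier multiplier in $y$ with a real radial symbol in $C_0^\infty(\R^3\setminus\{0\})$. It commutes with $\cG$ and annihilates harmonic tempered distributions. Thus $\Xi\gamma$ and $\cG\Xi\gamma=\Xi\mathsf f$ both belong to $L^2(\TT\times\R^3)$. With a radial cut-off $\chi_R$,
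\[
\iint\chi_R\,\Xi\gamma\cdot\cG\Xi\gamma=\frac12\iint|\Xi\gamma|^2\,\xi_{k_0}\cdot\nabla\chi_R=O(1/R).
\]
Therefore $\langle\mathsf f,\Xi^2\gamma\rangle=0$. Letting the symbol increase to $1$, we conclude that $\langle\mathsf f,\gamma\rangle=0$.
\end{proof}

\begin{lemma}\label{fred}
There is a bounded set $\mathscr E\subset(0,\infty)$, with no accumulation point in $(0,\infty)$, such that $\nu+\mathsf A+\mathsf K$ is injective for all $\nu\in(0,\infty)\setminus\mathscr E$.
\end{lemma}

\begin{proof}
The operators $\mathsf A$ and $\mathsf K$ do not depend on $\nu$. We complexify $\cV$. By Lemma \ref{skew}, $(\nu+\mathsf A)^{-1}$ is analytic for $\operatorname{Re}\nu>0$, with norm at most $1/\operatorname{Re}\nu$. If $\gamma$ and $\mathsf A\gamma$ are bounded in $\cV$, the choice $\beta=\theta(t)e^i$ shows that $\ell^i\gamma$ is bounded in $H^1(\TT)$. By Lemma \ref{comp} and \eqref{bounds}, $\mathsf K(\nu+\mathsf A)^{-1}$ is therefore compact. The operator $I+\mathsf K(\nu+\mathsf A)^{-1}$ is invertible for $\nu>\|\mathsf K\|$. By the analytic Fredholm theorem, it is invertible outside a subset of the half-plane $\operatorname{Re}\nu>0$ that has no accumulation point there.
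\end{proof}

\section{Self-Propulsion by Neighboring Strokes}

We can now leave the class of irrotational flows. Nothing is required of the strokes in the next theorem except that they be close to $S_0$.

\begin{theorem}\label{open}
Let $S_0$ be a stroke given by Theorem \ref{main} that satisfies {\rm(H)}, and let $\nu\in(0,\infty)\setminus\mathscr E$. There are $\delta,c>0$ such that every stroke $S$ with $\|S-S_0\|\le\delta$ has a $T$-periodic weak solution with
\[
\|\nabla(v-v_S)\|_{L^2(\TT\times\R^3)}+\|k-k_0\|_{L^2(\TT)}\le c\,\|S-S_0\| .
\]
Its displacement per period is $G+O(\|S-S_0\|)$. If $G$ has no fixed point and is not a translation, then, for $\delta$ small enough, all these strokes self-propel the body.
\end{theorem}

\begin{proof}
Let $V_l$ be the span of $e^1,\dots,e^l$. For $\lambda\in[0,1]$, consider the Galerkin version of \eqref{pert}, in which $\gamma(t)$ and $\beta(t)$ lie in $V_l$. It is a system of ordinary differential equations with a positive definite mass matrix. Since $\mathsf D_{v_S}$ and $\mathsf C_z$ are skew, its solutions satisfy
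\begin{equation}\label{en}
\frac12\frac d{dt}\int\rho_S|z|^2+\nu\|\nabla z\|_2^2+\int\rho_S\,z\cdot\mathsf C_zv_S=-\lambda\int\big(\rho_S\,z\cdot\mathsf D_{v_S}v_S+\nu\nabla v_S:\nabla z\big).
\end{equation}
In particular, they exist on $[0,T]$ for all initial data.

\emph{Step 1: a conditional bound.} We claim that there are $r,\delta,c>0$ and $l_0$ with the following property. If $l\ge l_0$, $\|S-S_0\|\le\delta$ and $\lambda\in[0,1]$, then every $T$-periodic Galerkin solution satisfies
\begin{equation}\label{gap}
\|\gamma\|_\cV\le r\quad\Longrightarrow\quad\|\gamma\|_\cV\le c\,\|S-S_0\| .
\end{equation}
If not, there are periodic solutions $\gamma_j$, with parameters $l_j\to\infty$, $S_j$ and $\lambda_j$, such that
\[
j\,\|S_j-S_0\|<\|\gamma_j\|_\cV\le1/j .
\]
Let $\hat\gamma_j:=\gamma_j/\|\gamma_j\|_\cV$, and divide \eqref{pert} by $\|\gamma_j\|_\cV$. For fixed $i$ and $\beta=\theta(t)e^i$, the right-hand side is then at most $c_i\|\theta\|_\infty/j$ in absolute value. This follows from \eqref{bounds} and the fact that $\mathcal N_S$ is quadratic in $\gamma$. Hence $\ell^i_{S_j}\hat\gamma_j$ is bounded in $W^{1,1}(\TT)$.

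By Lemma \ref{comp}, a subsequence converges to some $\hat\gamma$, weakly in $\cV$ and strongly for $|\cdot|_*$. The limit solves \eqref{pert} with $S=S_0$ and $\lambda=0$. That is, $\hat\gamma\in D(\mathsf A)$ and $(\nu+\mathsf A+\mathsf K)\hat\gamma=0$. By Lemma \ref{fred}, $\hat\gamma=0$. Integrating \eqref{en} over a period and using \eqref{bounds}, we now get
\[
\nu\ip{\hat\gamma_j}{\hat\gamma_j}_{S_j}\le c\,|\hat\gamma_j|_*+c/j\to0 .
\]
This contradicts $\|\hat\gamma_j\|_\cV=1$ and proves the claim.

\emph{Step 2: periodic Galerkin solutions.} Reduce $\delta$ so that $c\delta<r$, and fix $S$ and $l\ge l_0$. For $\gamma^0\in V_l$, let $\gamma$ be the solution with initial value $\gamma^0$, and set $\mathcal P_\lambda(\gamma^0):=\gamma(T)-\gamma^0$. The set
\[
\mathcal O:=\{(\gamma^0,\lambda)\in V_l\times[0,1]:\ \|\gamma\|_{L^2(0,T;V)}<r\}
\]
is relatively open. It is also bounded, since \eqref{en} gives $|\frac d{dt}\int\rho_S|z|^2|\le c(1+\|\nabla z\|_2^2)$ and $V_l$ has finite dimension. By \eqref{gap}, $\mathcal P_\lambda$ does not vanish on the relative boundary of $\mathcal O$.

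The map $\mathcal P_0$ is linear. It is injective, since a nonzero periodic solution could be scaled to have norm $r$. Its Brouwer degree is thus $\pm1$. By homotopy invariance, $\mathcal P_1$ has a zero $\gamma^0$ with $(\gamma^0,1)\in\mathcal O$. The corresponding periodic solution $\gamma_l$ satisfies $\|\gamma_l\|_\cV\le c\|S-S_0\|$.

\emph{Step 3: passage to the limit.} The Galerkin equations bound each $\ell^i_S\gamma_l$ in $W^{1,1}(\TT)$. By Lemma \ref{comp}, a subsequence converges weakly in $\cV$ and strongly for $|\cdot|_*$. By interpolation it converges in $L^2(\TT;L^4_{\rm loc})$, and the rigid parts converge in $L^2(\TT)$. We can therefore pass to the limit in every term of \eqref{pert}, which gives the weak solution and the estimate.

The assertion on the displacement follows from the ordinary differential equation for $g$. Finally, a rigid motion $x\mapsto Qx+d$ with $Q\ne\mathbb I$ has no fixed point if and only if $d$ has a nonzero component along the axis of $Q$. These conditions are open in $SE(3)$.
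\end{proof}

\section{An Example and Some Comments}

\begin{remark}
If the volume is allowed to vary, the closing problem has an elementary solution, which illustrates the mechanism. Let $B$ be the unit ball, with constant $\varrho$ and mass $m$, and let $e$ be a unit vector. Let $\Psi_\theta$ be the flow of the field $(e\cdot y)y-e$, which preserves $\overline B$. Let $\chi\in C_0^\infty(B)$ be radial with $\int\chi\neq0$. Set
\[
X=\zeta e+R\big(\Psi_\theta(y)+\tau\chi(y)e\big),\qquad\varphi=-\frac{R^2\dot R}{|x-\zeta e|}-\frac{R^3\dot\zeta}2\,\frac{e\cdot(x-\zeta e)}{|x-\zeta e|^3},
\]
where $\zeta,R,\theta,\tau$ depend on $t$. The body is a ball of radius $R$ centered at $\zeta e$. On its surface,
\[
\nabla\varphi=\dot Rn+\dot\zeta e+\tfrac32\dot\zeta\big((e\cdot n)n-e\big).
\]
So there is no slip exactly when $\dot\theta=3\dot\zeta/(2R)$. Write the center of mass as $(\zeta+\kappa)e$, where the offset $\kappa$ is adjusted by means of $\tau$. The impulse vanishes exactly when $m\dot\kappa=-(m+\frac{2\pi}3R^3)\dot\zeta$.

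Take any smooth, positive, nonconstant $T$-periodic $R$. The functions $1$, $1/R$ and $R^3$ are linearly independent, so there is a smooth periodic $\dot\zeta$ with
\[
\int_0^T\frac{\dot\zeta}R\,dt=\int_0^T\Big(m+\frac{2\pi}3R^3\Big)\dot\zeta\,dt=0,\qquad\int_0^T\dot\zeta\,dt\ne0 .
\]
With $\theta(0)=\kappa(0)=0$, the functions $\theta$, $\kappa$ and $\tau$ are periodic, and $X$ is an embedding if $\dot\zeta$ is small. By Lemma \ref{red}, this pulsating ball swims at the same speed for every $\nu$. The propulsion comes from the variation of added mass, as in \cite{Sa}. The first integral condition is the one that makes it compatible with adherence.
\end{remark}

\begin{remark}
A true change of shape is essential for irrotational propulsion. Consider the model of \cite{Ga20}, with boundary data of zero average. For a potential flow, the averaged potential satisfies $\nabla\overline\varphi=\xi$ on $\Sigma$, where $\xi$ is the mean velocity of the body. By uniqueness for the Cauchy problem, $\overline\varphi-\xi\cdot x$ is constant, so $\xi=0$. This agrees with \cite[Section 9]{Ga20}.
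\end{remark}

\begin{remark}
The swimmers of Theorem \ref{main} have neither a boundary layer nor a wake. Their mean power is $\frac{2\nu}T\int_0^T\!\int_{\Omega(t)}|\nabla^2\varphi|^2$, which tends to $0$ linearly in $\nu$ at fixed speed. With $p=0$, the same $X$ and $u$ also solve the Stokes swimming problem without inertia.
\end{remark}

\begin{remark}
Several questions remain open. We do not decide whether an arbitrary prescribed stroke propels the body at small $\nu$. The approximation in Theorem \ref{main} is uniform in time but does not extend to time derivatives, while the neighborhood in Theorem \ref{open} is taken in a stronger norm and depends on $\nu$. We also do not know whether the periodic motions are asymptotically stable for small $\nu$, or whether the set $\mathscr E$ can be nonempty.
\end{remark}

\end{document}
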